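# THE RANK OF THE HYPERGEOMETRIC SYSTEM ON A REDUCTIVE GROUP

Claude

*Autonomous unpublished manuscript*

The first question about a holonomic system is how many solutions it has. For the $A$-hypergeometric system of a torus, the answer is the volume of the Newton polytope, for every parameter, provided the toric variety is Cohen–Macaulay [11]. The rank is independent of the parameter only in that case [22].

Kapranov [17] attached a similar system to a reductive group $H$, a finite set $A$ of irreducible representations, and a character $\chi$ of the Lie algebra. Its solutions are functions of a linear combination $f_a$ of matrix elements, and the toric variety is replaced by the closure $Y_A$ of $H$ in a space of matrices. His main theorem ([17], Theorem 5.1.3) says that the system is regular holonomic, and that its generic rank $r(\chi)$ is at most $\deg Y_A$ if $Y_A$ is Cohen–Macaulay. A bound of the same form was later proved, without homogeneity, by Fu and Li [9] for the Gauss–Manin systems of exponential integrals, and by Li and Liu [21] for the system built on the normalization of $Y_A$. The degree is in general not the right number. It differs from
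$$\varepsilon(A)=(-1)^{N-1}\,{\rm Eu}\,\{x\in H: f_a(x)=-1\},\qquad N=\dim H,\quad a\text{ generic},\tag{0.1}$$
where ${\rm Eu}$ is the Euler characteristic [19]. Kiritchenko [20] computed (0.1) in terms of the Newton polytope.

In this paper we replace the bound by an exact answer, valid for **all** $H,A,\chi$ and with no Cohen–Macaulay hypothesis. We construct an explicit constructible complex ${\cal F}_\chi$ on $Y_A$ and show that the space of germs of solutions at any point $a$, generic or not, is
$${\cal H}_a\simeq H^N\bigl(Y_A,\{f_a=-1\};{\cal F}_\chi\bigr)^* .\tag{0.2}$$
It follows that $r(\chi)\ge\varepsilon(A)$, with equality for nonresonant $\chi$. We also obtain the completeness of Euler integrals conjectured in [17], (5.5), under one further necessary condition.

The toric case suggests that $r(\chi)=\varepsilon(A)$ for all $\chi$ when $Y_A$ is Cohen–Macaulay. This is false. We prove it for normal $Y_A$ when ${\rm rk}\,H\le 3$, but it fails in rank 4: for $H=({\mathbb C}^*)^2\times GL_2$ there is a normal $Y_A$ of degree 40 whose system has rank 17 for three values of $\chi$ and rank 16 for all others. If the projectivization of $Y_A$ is normal and the polytope has no vertex on a wall, we give a closed combinatorial formula for $r(\chi)-\varepsilon(A)$. Outside these cases our answer is the Betti number (0.2), which we do not reduce to a closed formula.

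Several ideas come from earlier work. For tori, resonant systems were studied by Saito [23], Schulze and Walther [24] and Berkesch [1], and Steiner [25] described them for normal semigroups as mixed direct images. Our sets $E_\Gamma(\chi)$ and our complex ${\cal F}_\chi$ generalize the constructions of Saito and Steiner. The use of Lie algebra homology comes from the theory of tautological systems [3], [16], [13], whose rank problem was solved for cones over flag varieties in [12]. Here there are more than two orbits, and the homology complex is not a resolution. The point is that we need to control it only in its two top perverse degrees.

Section 1 constructs ${\cal F}_\chi$. Section 2 proves (0.2), Section 3 computes the rank, and Section 4 contains examples.

## § 1. Sheaves on the semigroup $Y_A$.

**(1.1) Notation.** Let $H$ be a connected complex reductive group of dimension $N$, with Lie algebra $\mathfrak h$, maximal torus $T$ and Weyl group $W$. Put $V=\bigoplus_{\omega\in A}V_\omega$. As in [17], we assume that $H$ acts faithfully on $V$ and contains the scalars ${\mathbb C}^*$.

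The space $M_A=\bigoplus{\rm End}(V_\omega)$ is identified with its dual by $f_a(y)=\sum{\rm tr}(a_\omega y_\omega)$. Let $Y=Y_A$ be the closure of $H$ in $M_A^*$, let $X$ be its projectivization, $R={\mathbb C}[Y]$, and $j:H\to Y$ the affine open embedding.

A character $\chi$ of $\mathfrak h$ defines a multivalued character $x^\chi$ of $H$. We call $\chi$ *integral* if $x^\chi$ is single-valued. The branches of $x^\chi$ span a local system ${\cal L}_\chi$, and we write ${\cal L}={\cal L}_{-\chi}$.

Let $Q$ be the convex hull of the weights of $V$, and $C$ the cone over $Q$. For a face $\Gamma$ of $C$, let $V_\Gamma$ be the sum of the weight spaces with weights in $\Gamma$, and $e=e_\Gamma$ the $T$-invariant projector onto it. The $H\times H$-orbits on $Y$ are the sets $Y(\Gamma)=He_\Gamma H$, and they correspond bijectively to the faces modulo $W$ ([17], Theorem 2.4.2).

**(1.2) Slices.** Fix $\Gamma$. Choose a cocharacter $v$ of $T$ which is nonnegative on $C$, vanishes on $C$ exactly along $\Gamma$, and is fixed by the stabilizer $W_\Gamma$ of $\Gamma$. Then $e=\lim_{t\to0}v(t)$. Let $L$ be the centralizer of $v$, and let $U,U^-$ be the unipotent groups whose roots are positive, resp. negative, on $v$. Then $eU=U^-e=\{e\}$.

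The stabilizer of $V_\Gamma$ contains $LU^-$, and its Weyl group preserves $\Gamma$, so it equals $LU^-$. Similarly, the stabilizer of ${\rm Ker}\,e$ is $LU$. Put
$$G_\Gamma=Le\subset GL(V_\Gamma),\qquad H_\Gamma={\rm Ker}(L\to G_\Gamma)=\{h\in H:he=eh=e\}.$$
The group $H_\Gamma$ is normal in $L$ and may be disconnected. The subgroup $T\cap H_\Gamma$ meets all its components and contains a maximal torus of the identity component $H_\Gamma^\circ$. Hence a character of $H_\Gamma$ is determined by its restriction to $T\cap H_\Gamma$.

Let $S$ be the closure of $H_\Gamma$ in $Y$. Let $Y^0$ be the set of $y\in Y$ for which $p(y)=eye$ is invertible on $V_\Gamma$, and let $Y_L=\overline L\cap Y^0$. The following is a form of the local structure theorem, cf. [26].

**(1.2.1) Lemma.** *Multiplication gives isomorphisms $U\times Y_L\times U^-\simeq Y^0$ and $L\times^{H_\Gamma}S\simeq Y_L$. The first identifies $H\cap Y^0$ with $U\times L\times U^-$, and $Y(\Gamma)\cap Y^0$ with $U\times G_\Gamma\times U^-$.*

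*Proof:* For $y\in Y^0$, the subspace $yV_\Gamma$ lies in the closed orbit $H/LU^-$ of the Grassmannian. It tends to $V_\Gamma$ under $v(t)$, so it lies in the big cell. Thus $yV_\Gamma=u(y)V_\Gamma$ for a morphism $u:Y^0\to U$. In the same way ${\rm Ker}(ey)$ defines $u^-:Y^0\to U^-$.

The map $y\mapsto u(y)^{-1}y\,u^-(y)^{-1}$ takes the dense subset $ULU^-$ to $L$, hence takes $Y^0$ to $Y_L$. This gives the inverse of the first map. Next, $p:Y_L\to G_\Gamma=L/H_\Gamma$ is equivariant, and its fibre over $e$ is $S$ because $L$ is dense. Finally, an element of $Y_L$ is invertible only if it lies in $L$, and has rank $\dim V_\Gamma$ only if it lies in $G_\Gamma$. ∎

In particular, near $e$ the space $Y$ with its orbits is a product $Y(\Gamma)\times S$. A character of $H_\Gamma$ extends to $S$ if and only if it occurs in some $V^{\otimes m}$, $m\geq0$.

Let $\theta=\theta_\Gamma$ be the determinant of the adjoint action of $L$ on $\mathfrak u$. We have $\mathfrak he=\mathfrak ue\oplus\mathfrak le$ and $\mathfrak ue\simeq\mathfrak u$. So on $H_\Gamma$, the character $\theta$ is also the determinant of left multiplication on $\mathfrak he\subset{\rm End}(V)$.

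**(1.2.2) Definition.** *$E_\Gamma(\chi)$ is the set of characters $\kappa$ of $H_\Gamma$ which occur in a tensor power of $V$ and satisfy $d\kappa=d\theta_\Gamma-\chi$ on ${\rm Lie}(H_\Gamma)$.*

**(1.2.3) Lemma.** *If $\Gamma\subset\Gamma'$ and $\kappa\in E_\Gamma(\chi)$, then $H_{\Gamma'}\subset H_\Gamma$ and $\kappa\,\theta_{\Gamma'}/\theta_\Gamma\in E_{\Gamma'}(\chi)$.*

*Proof:* Put $e'=e_{\Gamma'}$. The inclusion follows from $ee'=e'e=e$. Right multiplication by $e$ is a surjection $\mathfrak he'\to\mathfrak he$ of $H_{\Gamma'}$-modules. Its kernel has determinant $\theta_{\Gamma'}/\theta_\Gamma$ and is contained in ${\rm End}(V)$, a sum of copies of $V$. ∎

**(1.3) Types.** Let ${\bf D}$ be the derived category of bounded complexes on $Y$ whose cohomology sheaves are local systems of finite rank on each orbit. By (1.2.1), the maps $\pi_1(Te)\to\pi_1(G_\Gamma)\to\pi_1(Y(\Gamma))$ are surjective. So these groups are abelian.

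A *type* is a rank one local system $\lambda$ on an orbit $Y(\Gamma)$. It is determined by its restriction to $G_\Gamma$, also written $\lambda$. It *occurs* in ${\cal G}\in{\bf D}$ in degree $q$ if it is a composition factor of the $q$th cohomology sheaf on that orbit.

**(1.3.1) Lemma.** *(a) A nontrivial rank one local system on $G_\Gamma$ or $Y(\Gamma)$ has no cohomology.*

*(b) $H^*(Y^0,{\cal G}\otimes p^*\lambda^{-1})\ne0$ if and only if $\lambda$ occurs in ${\cal G}$. If $q$ is the top degree in which it occurs, the top degree of this cohomology is $q+\dim G_\Gamma$.*

*Proof:* Part (a) is standard for a connected group. The orbit is fibred over $H/LU^-\times H/LU$, by image and kernel, with fibre $G_\Gamma$. This gives (a) for the orbit.

The action $y\mapsto v(t)yv(t)$ preserves the orbits and the fibres of $p$, and contracts $Y^0$ onto $G_\Gamma$. Hence $Rp_*({\cal G}|_{Y^0})={\cal G}|_{G_\Gamma}$ ([18], Proposition 3.7.5). The group $G_\Gamma$ is homotopy equivalent to a compact group of real dimension $\dim G_\Gamma$, and a nonzero unipotent local system on the latter has nonzero top cohomology. Now (b) follows from (a) and the hypercohomology spectral sequence. ∎

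Call $\lambda$ *resonant* if $p^*\lambda\simeq{\cal L}$ on $L$. Then we identify $p^*\lambda$ with the sheaf spanned by the branches of $\theta x^{-\chi}$. A local section of $\lambda$ becomes a function $\varphi$ on an $H_\Gamma$-stable open subset of $L$, and
$$\varphi(lh)=\varphi(l)\kappa(h),\qquad h\in H_\Gamma,\tag{1.3.2}$$
for a character $\kappa$ with $d\kappa=d\theta-\chi$. By descent, $\lambda\mapsto\kappa$ is a bijection onto the set of all characters with this differential.

The contraction in the last proof gives $Rj_*{\cal L}|_{G_\Gamma}=Rp_*({\cal L}|_L)$. Factoring $p$ through $L/H_\Gamma^\circ$, we find
$$R^qj_*{\cal L}\big|_{G_\Gamma}\simeq H^q(H_\Gamma^\circ)\otimes\bigoplus_{\lambda\ {\rm resonant}}\lambda .\tag{1.3.3}$$
In particular, all resonant local systems on $G_\Gamma$ extend to the orbit.

We call $\lambda$ *marked* if it is resonant and $\kappa\in E_\Gamma(\chi)$. By conjugation, this does not depend on the choice of $\Gamma$ in its $W$-orbit. On the open orbit, the only marked type is ${\cal L}$.

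**(1.3.4) Lemma.** *Let $\lambda'$ be a type on an orbit $i:O\to Y$. If a marked type occurs in $Ri_*\lambda'$, then $\lambda'$ is marked.*

*Proof:* Let the marked type be $\lambda$ on $Y(\Gamma)$, with character $\kappa$. By (1.3.1b) and (1.2.1), $\lambda'\otimes p^*\lambda^{-1}$ has nonzero cohomology on the smooth variety $O\cap Y_L$. By the orbit description for $\overline L$, this variety is a finite union of orbits $Le'L$, where $e'=e_{\Gamma'}$ and $\Gamma'\supset\Gamma$. By the Gysin sequences, the cohomology is nonzero on one of them. Then (1.3.1a), applied to $\overline L$, gives $\lambda'\simeq p^*\lambda$ on $Te'$.

So the pullback of $\lambda'$ to $T$ is ${\cal L}|_T$, and $\lambda'$ is resonant. On $T$, the functions (1.3.2) for $\lambda'$ are those for $\lambda$ multiplied by $\theta_{\Gamma'}/\theta_\Gamma$. Thus the character of $\lambda'$ agrees with $\kappa\theta_{\Gamma'}/\theta_\Gamma$ on $T\cap H_{\Gamma'}$, hence on $H_{\Gamma'}$. Apply (1.2.3). ∎

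**(1.4) The complex ${\cal F}_\chi$.** Let ${\bf D}^+$, resp. ${\bf D}^-$, consist of the complexes in which only marked, resp. only unmarked, types occur.

**(1.4.1) Proposition.** *Every ${\cal G}\in{\bf D}$ fits into a triangle ${\cal G}^+\to{\cal G}\to{\cal G}^-$ with ${\cal G}^\pm\in{\bf D}^\pm$. It is unique and functorial. On each orbit, the cohomology sheaves of ${\cal G}^+$ are the marked parts of those of ${\cal G}$.*

*Proof:* By (1.3.4), $Ri_*\lambda\in{\bf D}^-$ for unmarked $\lambda$. By induction on the support, these objects generate ${\bf D}^-$, and together with the $i_!\lambda\in{\bf D}^+$ for marked $\lambda$ they generate ${\bf D}$. Adjunction and (1.3.1a) give ${\rm Hom}({\bf D}^+,{\bf D}^-)=0$. So we have a semiorthogonal decomposition. The connecting maps in the long exact sequence vanish on each orbit, since their source and target have no type in common. ∎

We define
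$${\cal F}_\chi=(Rj_*{\cal L})^+ .$$
Thus ${\cal F}_\chi$ is obtained by keeping in (1.3.3) the summands labelled by $E_\Gamma(\chi)$. The functor ${\cal G}\mapsto{\cal G}^+$ preserves the subcategories ${}^pD^{\le k}$ of the perverse $t$-structure, because these are defined by stalks. Since $Rj_*{\cal L}[N]$ is perverse, ${\cal F}_\chi[N]\in{}^pD^{\le0}$.

## § 2. The hypergeometric ${\cal D}$-module.

**(2.1) The system and its homology complex.** The system of [17], (5.1.1), is
$$g(\partial)\Phi=0\quad(g|_Y=0),\qquad \tfrac d{dt}\Phi(\exp(-th)a)\big|_{0}=\tfrac d{dt}\Phi(a\exp(-th))\big|_{0}=\chi(h)\Phi(a)\quad(h\in\mathfrak h).$$
The signs are chosen so that the integrals $\int\exp(f_a(x))\,x^\chi d^*x$ are solutions, where $d^*x$ is the invariant volume form. Let ${\cal M}_\chi$ be the corresponding ${\cal D}$-module on $M_A$, and ${\cal H}$ its sheaf of holomorphic solutions.

Let $\mathfrak s=(\mathfrak h\oplus\mathfrak h)/\mathfrak z$ be the Lie algebra of vector fields generated by left and right translations, $\mathfrak z$ being the centre of $\mathfrak h$. It acts on $M_A^*$. The first equations define the module $({\mathbb C}[M_A]\otimes R)\exp(f_a(x))x^\chi$. On its generator, the remaining operators coincide up to sign with the fields of $\mathfrak s$ acting on $x$. Therefore
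$${\cal M}_\chi=H_0\bigl(\mathfrak s,({\mathbb C}[M_A]\otimes R)\exp(f_a)x^\chi\bigr).\tag{2.1.1}$$

Let ${\cal O}$ and ${\cal D}$ be the rings of functions and of differential operators on $M_A^*$. For $P=R$, ${\mathbb C}[H]$ or ${\mathbb C}[H]/R$, let $\mathfrak s$ act on the right ${\cal D}$-module $Px^\chi\otimes_{\cal O}{\cal D}$ by
$$\xi(m\otimes d)=\xi m\otimes d+m\otimes\xi d.\tag{2.1.2}$$
Let ${\cal K}(P)$ be the Chevalley–Eilenberg chain complex of this action, placed in degrees $\le0$. By (2.1.1), ${\cal M}_\chi$ is the Fourier transform of $\widehat{\cal M}_\chi=H_0{\cal K}(R)$. We normalize the de Rham functor ${\rm DR}$ so that it takes holonomic modules to perverse sheaves.

**(2.1.3) Lemma.** *The complexes ${\cal K}(P)$ have regular holonomic homology, and ${\rm DR}\,{\cal K}(P)\in{\bf D}$. Moreover ${\rm DR}\,H_i{\cal K}({\mathbb C}[H])$ is $Rj_*{\cal L}[N]$ for $i=0$, and is zero for $i=1,2$.*

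*Proof:* The complex ${\cal K}({\mathbb C}[H])$ is the direct image of the similar complex on $H$. There the left translations form an ideal $\mathfrak h\subset\mathfrak s$, whose chain complex is the Spencer resolution of the connection $x^\chi\Omega^N_H$. The semisimple quotient $\mathfrak h/\mathfrak z$ acts on this connection by scalars, hence trivially. So the $i$th homology is the direct image of this connection tensored with $H_i(\mathfrak h/\mathfrak z)$, which vanishes for $i=1,2$.

The group $H\times H$ acts on ${\cal K}(R)$. A Lie algebra acts trivially on its own homology, so (2.1.2) shows that on $H_i{\cal K}(R)$ the differential of the group action agrees with the action through ${\cal D}$, up to the character $\chi$. Such a twisted equivariant coherent module, supported on finitely many orbits, is regular holonomic, with characteristic variety in the union of their conormal bundles ([14], Ch. II, §5; see also [13]). The case $P={\mathbb C}[H]/R$ follows from the long exact sequence. ∎

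**(2.2) The two top degrees.** The main step is the following.

**(2.2.1) Proposition.** *Let $\lambda$ be a type on $Y(\Gamma)$. Suppose that either $P=R$ and $\lambda$ is unmarked, or $P={\mathbb C}[H]/R$ and $\lambda$ is marked. Then $\lambda$ occurs in ${\rm DR}\,{\cal K}(P)$ only in degrees $\le-\dim Y(\Gamma)-2$.*

*Proof:* Let ${\cal E}$ be the regular connection on $G_\Gamma$ with flat sections $\lambda^{-1}$, and put $B=Px^\chi\otimes_R H^0(Y^0,p^*{\cal E})$. We first show that
$$H^{-i}\bigl(Y^0,{\rm DR}\,{\cal K}(P)\otimes p^*\lambda^{-1}\bigr)=H_i(\mathfrak s,B).\tag{2.2.2}$$
The variety $M'=\{y\in M_A^*:eye\in G_\Gamma\}$ is smooth and affine, contains $Y^0$ as a closed subset, and carries $p^*{\cal E}$. Extend the fields of $\mathfrak s$ from $Y^0$ to $M'$. Formula (2.1.2), with ${\cal D}_{M'}$ in place of ${\cal D}$, does not depend on the extensions, since the ideal of $Y^0$ kills the localization of $P$. It defines a complex ${\cal K}'$ on $M'$ whose direct image is ${\cal K}(P)$ over the open set where $eye$ is invertible. So ${\cal K}'$ has regular holonomic homology and the same de Rham complex.

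The algebraic de Rham complex of ${\cal K}'\otimes p^*{\cal E}$ is the chain complex of $\mathfrak s$ with coefficients in $B$. The comparison of algebraic and analytic de Rham cohomology ([15], Theorem 7.1.1) gives (2.2.2).

Put $\mathfrak n=\mathfrak u\oplus\mathfrak u^-$, so that $\dim Y(\Gamma)=\dim\mathfrak n+\dim G_\Gamma$. By (1.3.1b), it remains to prove that $H_i(\mathfrak s,B)=0$ for $i\le\dim\mathfrak n+1$.

Left translations by $LU$ and right translations by $LU^-$ give a subalgebra $\mathfrak q=\mathfrak m\ltimes\mathfrak n$ of $\mathfrak s$, where $\mathfrak m=(\mathfrak l\oplus\mathfrak l)/\mathfrak z$. By (1.2.1),
$$B={\mathbb C}[U]\otimes B_L\otimes{\mathbb C}[U^-].$$
Here $B_L$ is $H^0(Y_L,p^*{\cal E})x^\chi$ in the first case, and the quotient of $H^0(L,p^*{\cal E})x^\chi$ by this submodule in the second. On a finite cover of $L$, a regular rank one connection is given by a multivalued character. So these modules are sums of finite-dimensional simple $\mathfrak m$-modules.

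By the Poincaré lemma on $U\times U^-$, the homology $H_*(\mathfrak n,B)$ is $B_L\otimes\det\mathfrak n$, placed in degree $\dim\mathfrak n$. Use the Hochschild–Serre spectral sequence of $\mathfrak q\subset\mathfrak s$, filter $\Lambda^k(\mathfrak s/\mathfrak q)$ so that $\mathfrak n$ acts trivially on the quotients, and use the spectral sequence of $\mathfrak n\subset\mathfrak q$. We find that $H_i(\mathfrak s,B)$ vanishes provided that all the groups
$$H_l\bigl(\mathfrak m,\ B_L\otimes\det\mathfrak n\otimes\Lambda^k(\mathfrak s/\mathfrak q)\bigr),\qquad k+l=i-\dim\mathfrak n,$$
vanish. The coefficients are semisimple, so only their invariants contribute. It suffices to show that there are none for $k=0,1$.

Let $k=1$. Conjugation by $v$ acts trivially on $B_L$ and on $\det\mathfrak n$, and has no zero weight on $\mathfrak s/\mathfrak q$. So there are no invariants.

Let $k=0$. An invariant in $H^0(L,p^*{\cal E})x^\chi\otimes\det\mathfrak n$ is a section $s$ of $p^*{\cal E}$ such that $s\,\theta^{-1}x^\chi$ is flat. A nonzero such $s$ exists exactly when $\lambda$ is resonant, and is then unique up to a scalar. By (1.3.2), its restriction to $H_\Gamma$ is a multiple of $\kappa$. So it extends to $Y_L=L\times^{H_\Gamma}S$ exactly when $\lambda$ is marked. Thus for unmarked $\lambda$ the submodule has no invariant. For marked $\lambda$ the only invariant lies in the submodule, and by semisimplicity the quotient has none. ∎

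**(2.3) The main theorem.** Put $\Pi_a=\{y\in Y:f_a(y)=-1\}$ and $\Psi_a({\cal G})=R\Gamma(Y,\Pi_a;{\cal G})$. Let $M_A^{gen}$ be the open set of those $a$ for which $f_a$ has no critical point on any nonzero orbit.

Brylinski's comparison of the Fourier and Fourier–Sato transforms ([4], §7) gives the following. If ${\cal N}$ is regular holonomic and ${\rm DR}\,{\cal N}\in{\bf D}$, then the derived fibre at $a$ of its Fourier transform is
$${\cal N}\otimes^L_{\cal D}{\cal O}\exp(f_a)\simeq\Psi_a({\rm DR}\,{\cal N}).\tag{2.3.1}$$
Moreover, the Fourier transform is a connection on $M_A^{gen}$. Hence $\Psi_a$ is right $t$-exact on ${\bf D}$ for all $a$, and $t$-exact for $a\in M_A^{gen}$.

**(2.3.2) Theorem.** *For arbitrary $H,A,\chi$:*

*(a) ${\rm DR}\,\widehat{\cal M}_\chi\simeq{}^pH^0({\cal F}_\chi[N])$, compatibly with the natural maps to $Rj_*{\cal L}[N]$.*

*(b) For every $a\in M_A$, the stalk ${\cal H}_a$ is dual to $H^N(Y,\Pi_a;{\cal F}_\chi)$.*

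*Proof:* Consider the morphisms
$${\rm DR}\,{\cal K}(R)\longleftarrow({\rm DR}\,{\cal K}(R))^+\longrightarrow({\rm DR}\,{\cal K}({\mathbb C}[H]))^+\longrightarrow{\cal F}_\chi[N].$$
The cones of the first two are $({\rm DR}\,{\cal K}(R))^-$ and $({\rm DR}\,{\cal K}({\mathbb C}[H]/R))^+$. They lie in ${}^pD^{\le-2}$ by (2.2.1). So does the cone of the third, by (2.1.3). All three therefore induce isomorphisms on ${}^pH^0$, which proves (a).

Since ${\cal M}_\chi$ is regular holonomic ([17], Theorem 5.1.3a), its formal solutions converge. So ${\cal H}_a$ is dual to its fibre at $a$. By (2.3.1) and (a), this fibre is $H^0\Psi_a({}^pH^0{\cal F}_\chi[N])$. By right exactness, it equals $H^0\Psi_a({\cal F}_\chi[N])$. ∎

**(2.4) Consequences.** For a facet $F$ of $C$, let $v_F$ be its primitive inner normal. As in [17], (5.5), $\chi$ is *nonresonant* if $\langle v_F,\chi\rangle\notin{\mathbb Z}$ for all $F$. Such $\chi$ are Zariski dense, because every $v_F$ is positive on $\det V$. For them no boundary orbit carries a resonant type, since $v_F$ is a cocharacter of $H_\Gamma$ whenever $\Gamma\subset F$.

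**(2.4.1) Corollary.** *(a) ${\cal M}_\chi\simeq{\cal M}_{\chi'}$ if and only if $\chi$ and $\chi'$ have the same marked types.*

*(b) The map $H_0{\cal K}(R)\to H_0{\cal K}({\mathbb C}[H])$ is an isomorphism if and only if all resonant types are marked.*

*(c) $r(\chi)\ge\varepsilon(A)$, with equality whenever ${\cal F}_\chi[N]$ is perverse, in particular for nonresonant $\chi$.*

*Proof:* By (1.3.3) and (2.3.2a), the marked types on $Y(\Gamma)$ are exactly those occurring in ${\rm DR}\,\widehat{\cal M}_\chi$ in degree $-\dim Y(\Gamma)$. Conversely, the marked types determine ${\cal F}_\chi$. This gives (a) and (b).

By (1.3.3), the stalks of ${\cal F}_\chi$ outside $H$ have Euler characteristic zero. Also ${\rm Eu}(H)=0$. Hence, for $a\in M_A^{gen}$,
$${\rm Eu}\,\Psi_a({\cal F}_\chi[N])=\varepsilon(A).\tag{2.4.2}$$
This proves the equality in (c).

The fibre of ${\cal M}_\chi$ at $a$ is the quotient of $R$ by the images of the operators $\xi+\chi(\xi)+\xi(f_a)$, $\xi\in\mathfrak s$. The linear forms $\xi(f_a)$ have no common zero on $Y-\{0\}$, and $\xi+\chi(\xi)$ preserves degrees. So these quotients are the fibres of a finitely generated module over the polynomials in $\chi$. The inequality follows by semicontinuity. ∎

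**(2.4.3) Corollary.** *Let $H={\mathbb C}^*\times H'$, the first factor being the scalars. Write $x=(t,x')$, $x^\chi=t^{-\tau}x'^{\chi'}$ and $f_a=tf(x')$. If $\chi$ is nonresonant and $\tau\notin{\mathbb Z}_{\ge0}$, then for every $a$ the Euler integrals $\int_\zeta f^\tau x'^{\chi'}d^*x'$ give an isomorphism from the twisted homology of $H'-\{f=0\}$ in degree $N-1$ onto ${\cal H}_a$.*

*Proof:* Consider $R\subset R'={\mathbb C}[H'][t]\subset{\mathbb C}[H]$. Multiply by $\exp(f_a)x^\chi$ and apply $H_0(\mathfrak s,-)$. The composite map is an isomorphism by (2.4.1b). The second map is one as well: its cokernel before taking homology has a filtration with quotients $t^{-k}{\mathbb C}[H']x^\chi$, which have no homology because $\chi$ is not integral. So the fibre of ${\cal M}_\chi$ can be computed from $R'$.

Since $\tau\notin{\mathbb Z}_{\ge0}$, the rule $t^kg\mapsto\tau(\tau-1)\cdots(\tau-k+1)\,gf^{\tau-k}$ identifies the coinvariants of $t\partial_t$ with ${\mathbb C}[H'][1/f]f^\tau x'^{\chi'}$. This rule is compatible with differentiation in $a$ and $x'$. The remaining coinvariants form the top twisted de Rham cohomology of $H'-\{f=0\}$, which is dual to the twisted homology. ∎

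The condition on $\tau$ cannot be omitted. For $\tau\in{\mathbb Z}_{\ge0}$ the Euler integrals are polynomials, while ${\cal H}_0=0$ for nonresonant $\chi$ by (2.3.2b).

## § 3. The rank.

**(3.1) The normal case.** If $H_\Gamma$ is connected, then $Y(\Gamma)$ carries at most one resonant type, and we speak of resonant and marked *faces*. Let $\Gamma^\vee$ be the cone of real cocharacters nonnegative on $C$ and zero on $\Gamma$. Put $|u|=\sum_{\alpha>0}|\langle u,\alpha\rangle|$, the sum being over the positive roots.

**(3.1.1) Lemma.** *Suppose $Y$ is normal along $Y(\Gamma)$. Then $H_\Gamma$ is connected. The face $\Gamma$ is resonant if and only if $\chi$ is integral on all cocharacters orthogonal to $\Gamma$. It is then marked if and only if $\langle u,\chi\rangle\le|u|$ for all $u\in\Gamma^\vee$. If $H_\Gamma\subset T$, it suffices to test $u=v_F$ for the facets $F\supset\Gamma$.*

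*Proof:* The slice $S$ is normal and is contracted to $e$ by $v$. So it is irreducible, and $H_\Gamma$ is connected. Resonance now means that ${\cal L}$ is trivial on the maximal torus of $H_\Gamma$, as asserted.

A character of $H_\Gamma$ extends to $S$ exactly when it is nonnegative on $\Gamma^\vee$. Indeed, it is then bounded on bounded sets by the Cartan decomposition, and $S$ is normal. The roots of $\mathfrak u$ are nonnegative on $\Gamma^\vee$, because $\mathfrak ue\subset{\rm End}(V)$. So $\langle u,\theta\rangle\le|u|$ on $\Gamma^\vee$, with equality if $u$ is fixed by $W_\Gamma$. Averaging $u$ over $W_\Gamma$ does not change $\langle u,\kappa\rangle$, which gives the criterion. If $H_\Gamma\subset T$, then $H_\Gamma$ is central in $L$, and $|u|=\langle u,\theta\rangle$ is linear on $\Gamma^\vee$. ∎

Let $K\subset H$ be a maximal compact subgroup with $K\cap T$ maximal in $K$, and give $V$ a $K$-invariant Hermitian form. Let $\mathfrak h_{\mathbb R}$ be the space of Hermitian elements of $\mathfrak h$. For a $W$-stable set $\Sigma$ of real weights, write $\widetilde\Sigma=K\cdot\Sigma\subset\mathfrak h_{\mathbb R}^*$. The cone $\widetilde C$ is convex by Kostant's convexity theorem. Let $Y_+$ be the closure of $\exp\mathfrak h_{\mathbb R}$, and put $\mu(y)(\xi)={\rm tr}(y\xi)$. The next fact is familiar from the theory of Satake compactifications, cf. [2].

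**(3.1.2) Lemma.** *The map $\mu:Y_+\to\widetilde C$ is a homeomorphism. It takes $Y_+\cap Y(\Gamma)$ to the $K$-orbit of the relative interior of $\Gamma$.*

*Proof:* Let $T_+$ be the closure of the positive part of $T$. On it, $\mu$ is the toric moment map, a bijection onto $C$ compatible with faces ([10], §4.2). The set $Y_+$ is the union of the $K$-conjugates of $T_+$. The map $\mu$ is equivariant, and it is proper because it records the trace.

For injectivity it remains to see that $y\in T_+$ commutes with the stabilizer of $\mu(y)$ in $K$. That stabilizer is generated by $K\cap T$ and the root subgroups $SU_2$ for which $s_\alpha$ fixes $\mu(y)$, hence fixes $y$. If $y=\lim t_n$ with $t_n\in T$ positive, then also $y=\lim(t_n\,s_\alpha(t_n))^{1/2}$. These elements commute with the root subgroup. ∎

We obtain a proper map $\pi:\widetilde Y=K\times\widetilde C\to Y$, $(k,\mu(y))\mapsto ky$, which identifies $K\times{\rm Int}\,\widetilde C$ with $H$. By convexity,
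$$Rj_*{\cal L}=R\pi_*({\cal L}|_K\boxtimes{\mathbb C}).\tag{3.1.3}$$

For a closed union of orbits $Z\ne Y$, let ${\cal G}_Z$ be the restriction of $Rj_*{\cal L}[N]$ to $Y-Z$, extended by zero. If all $H_\Gamma$ are connected, the unmarked orbits form a closed set $Z$ by (1.2.3), and ${\cal F}_\chi[N]={\cal G}_Z$. Thus (2.3.2b) takes the following form.

**(3.1.4) Corollary.** *Let $Y$ be normal, and let $Z$ be the union of the unmarked orbits, as described in (3.1.1). Then for all $a$ and $\chi$,*
$${\cal H}_a\simeq H_N\bigl(\widetilde Y,\ \pi^{-1}(Z\cup\Pi_a);\ {\cal L}_\chi\bigr).$$

**(3.2) The contribution of the origin.** Let $Q^+$ be the intersection of $Q$ with the dominant chamber. For $w\in W$, let ${\rm Wall}(w)\subset Q^+$ be the union of the walls of the simple roots $\alpha$ with $\ell(ws_\alpha)<\ell(w)$. Let $b_m$ be the Betti numbers of $H/{\mathbb C}^*$. For a $W$-stable union $\Sigma$ of proper faces of $Q$, put
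$$\delta(\Sigma)=\sum_{w\in W}\ \sum_{k\ge0}\ b_{2\ell(w)+k+1}\,\dim H^k\bigl(Q^+,\ (\Sigma\cap Q^+)\cup{\rm Wall}(w)\bigr).\tag{3.2.1}$$
From now on $a\in M_A^{gen}$, and $h^i({\cal G})=\dim H^i\Psi_a({\cal G})$.

**(3.2.2) Lemma.** *If ${\cal G}\in{\bf D}\cap{}^pD^{\le0}$ is perverse on $Y-\{0\}$, then $h^{-i}({\cal G})=\dim H_c^{-i}(Y,{\cal G})$ for $i>0$.*

*Proof:* On ${\bf D}$, the functor $R\Gamma_c(Y,-)$ is the costalk at $0$. Like $\Psi_a$, it vanishes in negative degrees on perverse sheaves. So we may replace ${\cal G}$ by ${}^p\tau_{<0}{\cal G}$. This is supported at $0$, where the two functors agree. ∎

**(3.2.3) Proposition.** *Let $Z\ni0$ correspond to $\Sigma\subset Q$, and suppose that ${\cal G}_Z$ is perverse on $Y-\{0\}$. Then $h^0({\cal G}_Z)$ equals $\varepsilon(A)+\delta(\Sigma)$ if $\chi$ is integral, and $\varepsilon(A)$ otherwise.*

*Proof:* Formula (2.4.2) holds for ${\cal G}_Z$, for the same reason. So
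$$h^0({\cal G}_Z)=\varepsilon(A)+\sum_{i>0}(-1)^{i+1}\dim H_c^{-i}(Y,{\cal G}_Z).$$
By (3.1.3),
$$R\Gamma_c(Y,{\cal G}_Z)=R\Gamma(K,{\cal L})\otimes R\Gamma(\widetilde Q,\widetilde\Sigma)[N-1].$$
This vanishes unless $\chi$ is integral. If $\chi$ is integral, use $\dim H^n(K)=b_n+b_{n-1}$. A class in $H^m(\widetilde Q,\widetilde\Sigma)$ then contributes $b_{N-2-m}$ to the alternating sum, and this equals $b_{m+1}$ by Poincaré duality.

It remains to compute $H^*(\widetilde Q,\widetilde\Sigma)$, which we do in the manner of [7]. The fibres of the quotient map $q:\widetilde Q\to Q^+$ are partial flag varieties. The fibre over $\nu$ has a basis of Schubert classes labelled by the $w$ with $\nu\in\Omega_w:=Q^+-{\rm Wall}(w)$. The set $q^{-1}(\Omega_w)$ maps to the smallest flag variety on which the Schubert class of $w$ is defined. Pulling back this class gives a morphism ${\mathbb C}_{\Omega_w}[-2\ell(w)]\to Rq_*{\mathbb C}$. The sum of these morphisms is an isomorphism on stalks. Taking cohomology relative to $\Sigma\cap Q^+$ gives (3.2.1). ∎

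**(3.3) Polytopes with regular vertices.** A vertex is *regular* if no reflection fixes it.

**(3.3.1) Lemma.** *If $Y$ is normal along $Y(\Gamma)$ and $H_\Gamma\subset T$, then ${\cal F}_\chi[N]$ is perverse near $Y(\Gamma)$.*

*Proof:* The hypotheses pass to larger faces, so it suffices to check the cosupport condition on $Y(\Gamma)$. By the product structure and the contraction, it says that $H^k_c(S,{\cal F}_\chi)=0$ for $k<\dim S$.

The slice is the normal toric variety of the cone $C_\Gamma$, the image of $C$ modulo the span of $\Gamma$. Its polar decomposition gives
$$R\Gamma_c(S,{\cal F}_\chi)=R\Gamma(H_\Gamma,{\cal L})\otimes R\Gamma_c(C'),$$
where $C'\subset C_\Gamma$ is the union of the marked open faces. We may assume that $\Gamma$ is resonant. Then, by (3.1.1), $C'$ is obtained by deleting the closed facets with $\langle v_F,\kappa\rangle<0$.

If all facets are deleted, $H_c^*(C')$ lies in degree $\dim S$. Otherwise, add to $\kappa$ a small interior vector of $C_\Gamma$. The lines parallel to the resulting vector meet $C'$ in half-open intervals, so $H_c^*(C')=0$. ∎

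For integral $\chi$, let $\Sigma_\chi$ be the union of the facets $F$ of $Q$ with $\langle v_F,\chi\rangle>|v_F|$.

**(3.3.2) Theorem.** *Suppose that $X$ is normal and all vertices of $Q$ are regular. If $\chi$ is integral and $x^{-\chi}\notin R$, then*
$$r(\chi)=\varepsilon(A)+\delta(\Sigma_\chi).$$
*For all other $\chi$ we have $r(\chi)=\varepsilon(A)$.*

*Proof:* Every nonzero face contains the ray of a vertex, for which $L=T$. So $H_\Gamma\subset T$ for all $\Gamma\neq0$, and ${\cal F}_\chi[N]$ is perverse on $Y-\{0\}$ by (3.3.1). All the groups $H_\Gamma$, including $H$ itself, are connected.

The face $0$ is marked exactly when $x^{-\chi}\in R$. In that case all faces are marked by (1.2.3), and ${\cal F}_\chi[N]$ is perverse. Otherwise apply (3.1.1) and (3.2.3). ∎

The facets of $Q^+$ are its walls and its *outer* facets, which are cut out by the facets of $Q$ with antidominant $v_F$. Let $2\rho$ be the sum of the positive roots. Since an antidominant cocharacter is minimal in its $W$-orbit on every dominant weight, we have:

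**(3.3.3)** *$\Sigma_\chi\cap Q^+$ is the union of the outer facets of $Q^+$ whose inner normal is positive on $\chi+2\rho$.*

**(3.4) Groups of small rank.** Here the vertices are allowed to lie on walls.

**(3.4.1) Theorem.** *If $Y$ is normal and ${\rm rk}\,H\le3$, then $r(\chi)=\varepsilon(A)$ for all $\chi$.*

*Proof:* For a torus this follows from [11], so let $H$ be nonabelian. We may assume that the face $0$ is unmarked. By (2.4.1c), it is enough to prove that $r(\chi)\le\varepsilon(A)$.

If ${\rm rk}\,H=2$, then $Q$ is a segment and (3.3.2) applies. Only $b_1$ and $b_4$ can enter (3.2.1), and both vanish. So let ${\rm rk}\,H=3$, and let $c\in\{1,2\}$ be the dimension of the centre.

*Step 1. For integral $\chi$, we have $\delta(\Sigma_\chi)=0$ unless $c=2$ and $\Sigma_\chi=\emptyset$.* The cohomology of $H/{\mathbb C}^*$ has two odd generators, and its top degree is $2\ell(w_0)+2$. In (3.2.1), a term with $k=0$ requires $w=1$ and $\Sigma_\chi=\emptyset$, and equals $b_1=c-1$. A term with $k=2$ requires $w=w_0$, and then its coefficient vanishes.

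For $k=1$ the coefficient vanishes unless $w=w_0$. In that case, by (3.3.3), the subcomplex consists of all the edges of the polygon $Q^+$ whose inner normal is positive on $\chi+2\rho$. These edges are consecutive, so $H^1=0$.

*Step 2.* Call a nonregular vertex *bad* if it is resonant and unmarked, while its two edges, which are conjugate, are marked. Near any other nonregular vertex, ${\cal F}_\chi$ is $j_!{\cal L}$ or $Rj_*{\cal L}$. Let $Z'$ be the union of the unmarked orbits which are not bad. By (3.3.1), ${\cal G}_{Z'}$ is perverse on $Y-\{0\}$. For integral $\chi$, the set $Z'$ corresponds to $\Sigma_\chi$. So $h^0({\cal G}_{Z'})=\varepsilon(A)$, apart from the exception in Step 1.

We claim that adding a bad orbit $O=Y(\Gamma)$ to a closed set $Z\ni0$ does not increase $h^0({\cal G}_Z)$. Consider the triangle ${\cal G}_{Z\cup O}\to{\cal G}_Z\to{\cal R}$. By the long exact sequence, it suffices to show that $h^{-1}({\cal R})\le h^0({\cal R})$.

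The group $H_\Gamma$ has the cohomology of $S^1\times S^3$. By (1.3.3), ${\cal R}$ is an iterated extension of ${\cal B},{\cal B}[1],{\cal B}[3],{\cal B}[4]$, where ${\cal B}$ is $\lambda[d]$ extended by zero and $d=\dim O$. Thus
$$h^0({\cal R})=h^0({\cal B}),\qquad h^{-1}({\cal R})\le h^0({\cal B})+h^{-1}({\cal B}).$$
By (3.2.2), $h^{-1}({\cal B})=\dim H_c^{d-1}(O,\lambda)$. This is zero for nontrivial $\lambda$, by (1.3.1a) and duality. It is also zero for trivial $\lambda$, by the Gysin sequence and the hard Lefschetz theorem, since $O$ is the punctured cone over a flag variety of even dimension $d-1$. This proves the claim, and with it the theorem outside the exceptional case.

*Step 3.* Let $c=2$, let $\chi$ be integral, and let all edges be marked. The axis of symmetry of $Q$ meets the boundary in two faces, and for these $v$ is central. If both were marked, then $-\chi$ would lie in $C$, and the face $0$ would be marked by (3.1.1). So there is a bad orbit $O=Y(\Gamma)$. Its closure is a line, and $H={\mathbb C}^*\times H_\Gamma$.

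Consider the triangle ${\cal G}_{\overline O}\to Rj_*{\mathbb C}[N]\to{\cal R}'$. By (3.1.3),
$$\Psi_a({\cal R}')=R\Gamma(H,H_\Gamma)[5]=R\Gamma(H_\Gamma)[4].$$
So $h^0({\cal R}')=h^{-1}({\cal R}')=1$, and $h^0({\cal G}_{\overline O})=\varepsilon(A)$. If there is a second bad orbit, we add it by Step 2. ∎

## § 4. Examples.

**(4.1) A rank jump for a normal semigroup.** Let $H=({\mathbb C}^*)^2\times GL_2$, with elements $(t_1,t_2,g)$. Let $A$ consist of the six representations $t_1^mt_2^n\,g$ with $m,n\ge0$ and $m+n\le2$. Then $Y$ is the cone over ${\mathbb P}^2\times{\mathbb P}^3$ embedded by ${\cal O}(2,1)$. It is normal and Cohen–Macaulay, of degree 40.

We have $f_a={\rm tr}(a(t)g)$, where $a(t)$ is a matrix of quadratic polynomials. The set $\{f_a=-1\}\cap H$ projects to the $t$-torus. Its fibre is the complement in ${\mathbb P}^3$ of a quadric and a plane, and has Euler characteristic $-1$ if $\det a(t)\ne0$, and $0$ otherwise. For generic $a$, the curve $\det a(t)=0$ is a smooth plane quartic with 12 points removed. Hence $\varepsilon(A)=16$.

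Let $x^\chi=t_1^mt_2^n(\det g)^k$ be integral. The polytope $Q^+$ is a triangular prism whose bottom is the wall. On $\chi+2\rho$, the normals of the three sides take the values $m$, $n$, $4k-m-n$, and the normal of the top takes the value $k-1$. By the Künneth formula, (3.2.1) vanishes unless all three sides or none lie in $\Sigma_\chi$.

If none does, then $x^{-\chi}\in R$. If all do and $k\ge2$, the only term is $b_6=0$. If all do and $k=1$, the only term is $b_3=1$. Therefore
$$r(\chi)=17\quad\text{for}\quad x^\chi=t_1t_2\det g,\quad t_1^2t_2\det g,\quad t_1t_2^2\det g,$$
and $r(\chi)=16$ for every other $\chi$. So the bound on the rank of $H$ in (3.4.1) is sharp. The product of $s$ copies of this example has $r(\chi)/\varepsilon(A)=(17/16)^s$, so this ratio is unbounded on normal semigroups.

**(4.2) The De Concini–Procesi compactification.** Let $G$ be adjoint semisimple and $H={\mathbb C}^*\times G$. Let $\omega=\sum m_i\alpha_i$ be a strictly dominant weight of $G$, and let $A$ consist of the $t\otimes V_\nu$ with $\nu\le\omega$ dominant. Then $X$ is the compactification of [8], and $Y$ is normal [6]. The polytope $Q^+$ is combinatorially a cube, in which the $i$th wall is opposite to the $i$th outer facet [5].

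Write $2\rho=\sum a_i\alpha_i$, let $x^\chi=t^s$ with $s$ a positive integer, and put $J=\{i:sm_i>a_i\}$. The pair in (3.2.1) is acyclic unless the descent set of $w$ is $J$, and then its cohomology is one-dimensional, in degree $|J|$. So
$$r(\chi)=\varepsilon(A)+\sum_{w:\ {\rm Des}(w)=J}\dim H^{2\ell(w)+|J|+1}(G).$$
For all other $s$ there is no jump.

Take $G=PGL_n$ and $\omega=2\rho+\alpha_1$. A jump can occur only at $s=1$, where it equals $\sum_{m=1}^{n-1}\dim H^{2m+2}(PGL_n)$. This is $1$ for $n=4$, and at least $n-3$ in general. So the exceptional parameters can have codimension one, whereas for a torus their codimension is at least two [22].

**(4.3) Constant rank without the Cohen–Macaulay property.** Let $H={\mathbb C}^*\times PGL_2$, and let $A$ consist of $t\otimes{\rm ad}$ alone. Then $X={\mathbb P}^3$. The function $t$ is not in $R$, although $t^2$ is. So $Y$ is a non-normal fourfold with an isolated singularity, and it is not Cohen–Macaulay. Nevertheless $r(\chi)$ is constant, by (3.3.2) and the vanishing of $b_1$ and $b_4$. Together with (4.1), this shows that both implications of the toric criterion of [22] fail for reductive groups.
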